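\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\kl}{\mathsf{KL}}
\newcommand{\rsg}{\mathsf{RSg}}
\newcommand{\rsgr}{\mathsf{RSgr}}
\newcommand{\dnr}{3\mbox{-}\mathsf{DNR}_2}
\newcommand{\ocohd}{\mathsf{oCOH\mbox{-}in\mbox{-}}\mathbf{\Delta}^0_2}
\newcommand{\infoned}{\mathsf{INForONE\mbox{-}in\mbox{-}}\mathbf{\Delta}^0_2}
\newcommand{\infonesd}{\mathsf{INForONE\mbox{-}in}^*\mbox{-}\mathbf{\Delta}^0_2}
\newcommand{\leqsW}{\leq_\mathrm{sW}}
\newcommand{\equivsW}{\equiv_\mathrm{sW}}
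\newcommand{\rst}{{\restriction}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{The Rival--Sands theorem and the jump of K\"onig's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rival and Sands showed that every infinite graph has an infinite set of vertices $H$ such that each vertex with two neighbors in $H$ has infinitely many. Fiori-Carones, Shafer, and Sold\`a proved that finding such a set is strongly Weihrauch equivalent to the double jump of weak K\"onig's lemma. We give a short, self-contained proof of this equivalence. For the lower bound, we turn an approximation to a finitely branching tree into a graph on two copies of the finite strings, and we read a path directly off any solution. For the upper bound, we define a solution by a single recursion from a member of a $\Pi^0_1$ class relative to the double jump of the graph. The same constructions show that the Rival--Sands theorem is equivalent to arithmetical comprehension.
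\end{abstract}

\maketitle

\section{Introduction}

Since the work of Jockusch~\cite{Jockusch}, a standard way to measure a Ramsey-theoretic statement has been to ask how hard it is to compute the sets that it provides. This article concerns the following relative of Ramsey's theorem for pairs, in which vertices outside the distinguished set are also constrained.

\begin{Theorem}[Rival and Sands~\cite{RS}]
In every infinite graph there is an infinite set $H$ of vertices such that each vertex with at least two neighbors in $H$ has infinitely many. Moreover, $H$ may be chosen so that each member of $H$ with a neighbor in $H$ has infinitely many.
\end{Theorem}

Let $\rsg$ be the problem of finding a set as in the first sentence, given a countable graph, and let $\rsgr$ be the \emph{refined} problem, which also asks for the second property. The main result of Fiori-Carones, Shafer, and Sold\`a~\cite[Theorem~6.10 and Corollary~6.12]{FSS} is that
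\[
\rsg \equivsW \rsgr \equivsW \wkl'',
\]
where $\wkl''$ is the double jump of weak K\"onig's lemma and $\equivsW$ is strong Weihrauch equivalence. They also show that the theorem is equivalent to $\aca$ over $\rca$~\cite[Theorem~3.5]{FSS}.

The proof in~\cite{FSS} is the only one we know of. Its lower bound passes from $\wkl''$ to diagonally non-recursive functions, then to a cohesiveness problem, then to a problem about set systems, and finally to a graph with three kinds of vertices and four families of edges. One of these steps is only an ordinary Weihrauch reduction, and a further argument about cylinders makes it strong. The upper bound also goes through diagonally non-recursive functions. It runs two searches in parallel and changes strategy if it learns that only finitely many vertices have finite degree.

We instead prove the cycle
\[
\rsgr \leqsW \wkl'' \leqsW \kl' \leqsW \rsg,
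\]
where $\kl$ is K\"onig's lemma for finitely branching trees. Each reduction is strong as it stands. The main new point is in the last one. If the vertices of the graph are labeled by strings, then the vertices labeled by nodes of the tree can do all of the coding. One copy of each node has finite degree, and these copies force a solution to lie almost entirely in the tree. The other copy tests whether the solution continues above that node. Since all vertices carry labels, there is no need to keep a solution away from auxiliary vertices.

Several ingredients come from earlier work. Two devices in the lower bound are from~\cite{FSS}: joining a vertex to the stages at which it appears to lie outside a $\Delta^0_2$ set (their Lemma~6.9), and recognizing an infinite intersection by finding two of its elements (their Proposition~6.6). Our upper bound is a streamlined form of the construction in their Theorem~3.2 and Lemma~6.3, which in turn draws on the analysis of cohesive sets by Jockusch and Stephan~\cite{JSt}. The middle reduction is known. It follows by taking jumps in $\wkl' \equivsW \kl$ (see~\cite{BR} and~\cite[Theorem~8.10]{BGP}), and the idea behind it goes back at least to Jockusch, Lewis, and Remmel~\cite{JLR}. We prove it anyway, so that the main argument rests only on compactness, Post's theorem, and the limit lemma.

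In summary, we give new proofs of the following results of~\cite{FSS}.
\begin{itemize}
\item $\rsg$ and $\rsgr$ are strongly Weihrauch equivalent to $\wkl''$, even when restricted to graphs with vertex set $\omega$ (Theorem~\ref{thm-main}). The proof is complete by the end of Section~\ref{sec-main}.

\medskip

\item The four intermediate problems that appear in~\cite[Theorem~6.10]{FSS} have the same strong degree (Proposition~\ref{prop-others}). Here this is a by-product.

\medskip

\item Both forms of the Rival--Sands theorem are equivalent to $\aca$ over $\rca$ (Corollary~\ref{cor-aca}).
\end{itemize}

\section{Preliminaries on the Weihrauch degrees}

A \emph{problem} is a partial multi-valued function on $\omega^\omega$. Its inputs are called \emph{instances} and its outputs \emph{solutions}. Sets, strings, and graphs are coded in the usual ways. See~\cite{BGP} for background.

\begin{Definition}
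Let $\mc{F}$ and $\mc{G}$ be problems.
\begin{itemize}
\item $\mc{F} \leqsW \mc{G}$ if there are Turing functionals $\Phi$ and $\Psi$ such that, for each $\mc{F}$-instance $p$, $\Phi(p)$ is a $\mc{G}$-instance and $\Psi$ maps every solution to $\Phi(p)$ to a solution to $p$. We write $\mc{F} \equivsW \mc{G}$ if there are reductions in both directions.

\smallskip

\item An instance of the \emph{jump} $\mc{F}'$ is a sequence converging pointwise to an $\mc{F}$-instance $p$. Its solutions are the $\mc{F}$-solutions to $p$.
\end{itemize}
\end{Definition}

Ordinary Weihrauch reducibility also gives $\Psi$ access to $p$, so every strong reduction is an ordinary one.

Graphs $G = (V,E)$ are simple and have $V \subseteq \omega$. We write $N(x)$ for the set of neighbors of $x$, and $N[x]$ for $N(x) \cup \{x\}$. For $X \subseteq \omega$, let $X \rst m = X \cap [0,m)$. The notation $X \subseteq^* Y$ means that $X \setminus Y$ is finite, and $\sigma \prec \tau$ means that the string $\tau$ properly extends $\sigma$. A \emph{tree} is a subset of $\omega^{<\omega}$ closed under initial segments, and all \emph{paths} are infinite.

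\begin{Definition}{\ }
\begin{itemize}
\item $\kl$ is the following problem, and $\wkl$ is its restriction to subtrees of $2^{<\omega}$.
\begin{itemize}
\item Instance: An infinite finitely branching tree.
\item Solution: A path through the tree.
\end{itemize}

\medskip

\item $\rsg$ is the following problem.
\begin{itemize}
\item Instance: An infinite graph $G = (V,E)$.
\item Solution: An infinite $H \subseteq V$ such that $H \cap N(v)$ is infinite whenever $v \in V$ and $|H \cap N(v)| \geq 2$.
\end{itemize}

\medskip

\item $\rsgr$ is defined like $\rsg$, but $H \cap N(v)$ must also be infinite whenever $v \in H$ and $H \cap N(v) \neq \emptyset$.
\end{itemize}
\end{Definition}

Truncating values at $1$ commutes with limits, so we may treat approximations to a characteristic function as sets. Thus a $\kl'$-instance is a sequence $(U_s)$ of sets of strings whose limit $U$ is an infinite finitely branching tree. A $\wkl''$-instance is an array $(T_{n,s})$ such that the limits $T_n = \lim_s T_{n,s}$ and $T = \lim_n T_n$ exist and $T$ is an infinite binary tree. The approximating sets need not be trees.

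The following standard observation provides reductions to $\wkl''$.

\begin{Lemma}\label{lem-class}
Let $\mc{F}$ be a problem and $\Gamma$ a Turing functional. Suppose that for each instance $p$ there is a non-empty class $\mc{C} \subseteq 2^\omega$, uniformly $\Pi^0_1$ in $p''$, such that $\Gamma(p'' \oplus P)$ is a $\{0,1\}$-valued solution to $p$ for every $P \in \mc{C}$. Then $\mc{F} \leqsW \wkl''$.
\end{Lemma}

\begin{proof}
Consider the class of all $P \oplus X \in 2^\omega$ such that $P \in \mc{C}$ and no convergent computation of $\Gamma(p'' \oplus P)$ disagrees with $X$. It is non-empty and uniformly $\Pi^0_1$ in $p''$, so it is the set of paths through an infinite binary tree that is uniformly recursive in $p''$. Two applications of the limit lemma compute a $\wkl''$-instance for this tree uniformly from $p$. Given a path $P \oplus X$, output $X$.
\end{proof}

\section{The Weihrauch degree of the Rival--Sands theorem}\label{sec-main}

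We begin with the upper bound. A solution is the union of a set $D$ of vertices of finite degree, chosen to follow a limit of their neighborhoods, and the set $B$ of vertices lying beyond all the finite neighborhoods. Exactly one of $D$ and $B$ is infinite, and the computation never needs to know which.

\begin{Lemma}\label{lem-upper}
$\rsgr \leqsW \wkl''$.
\end{Lemma}

\begin{proof}
Let $G = (V,E)$ be an infinite graph. The set $F$ of vertices of finite degree is $\Sigma^0_2$ in $G$. Let $\mc{C}$ be the class of all $P \subseteq \omega$ such that, for every $m$,
\begin{equation}\label{eq-C}
(\exists x \in F)(x \geq m) \;\rightarrow\; (\exists x \in F)\bigl(x \geq m \,\wedge\, N(x) \rst m = P \rst m\bigr).
\end{equation}
Both sides are $\Sigma^0_2(G)$ statements about $m$ and $P \rst m$, so $\mc{C}$ is uniformly $\Pi^0_1$ in $G''$. It is non-empty. If $F$ is infinite, take a cluster point in $2^\omega$ of the sequence $(N(x) : x \in F)$. If $F$ is finite, take $N(\max F)$, or any set if $F = \emptyset$.

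Given $P \in \mc{C}$, let $Q = P \setminus F$, and let $H = D \cup B$, where
\begin{align*}
x \in D &\iff x \in F \text{ and } N(x) \cap N[y] = Q \cap N[y] \text{ for all $y \in D$ with $y < x$},\\
x \in B &\iff x \in V \text{ and } N[y] \subseteq [0,x) \text{ for all $y \in F$}.
\end{align*}
The oracle $G''$ decides $F$, lists the finite set $N[y]$ for each $y \in F$, and decides the $\Pi^0_2(G)$ set $B$. So $H$ is uniformly recursive in $G'' \oplus P$. By Lemma~\ref{lem-class}, it remains to check that $H$ is an $\rsgr$-solution.

The set $D$ is independent, because each $y \in D$ belongs to $N[y] \setminus Q$. Also, the definition of $D$ gives:
\begin{equation}\label{eq-two}
\text{if $v$ is adjacent to $y < x$ in $D$, then $v \in Q$, so $v$ is adjacent to all of $D$ above $y$.}
\end{equation}
A vertex $v \in F$ is not in $Q$, and $N[v]$ misses $B$. Hence $v$ has at most one neighbor in $H$, and none if $v \in H$. It remains to show that $H$ is infinite and to consider the vertices outside $F$.

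If $F$ is finite, then $B$ is cofinite in $V$. So $H$ is infinite, and each vertex outside $F$ has infinitely many neighbors in $H$.

If $F$ is infinite, then $H = D \subseteq F$, and by~\eqref{eq-two} it suffices to show that $D$ is infinite. Otherwise $Y = \bigcup_{y \in D} N[y]$ is finite. Choose $m$ above every member of $Y$ and every neighbor of a member of $Y \cap F$. By~\eqref{eq-C}, some $x \in F$ with $x \geq m$ has $N(x) \cap Y = P \cap Y$. This set misses $F$ by the choice of $m$, so it equals $Q \cap Y$. Thus $x \in D \subseteq Y$, contrary to $x \geq m$.
\end{proof}

For the lower bound, we first trade one limit for finite branching.

\begin{Lemma}\label{lem-KL}
$\wkl'' \leqsW \kl'$.
\end{Lemma}

\begin{proof}
Let $(T_{n,s})$ be a $\wkl''$-instance with limits $T_n$ and $T$. Let $U$ be the tree of all strings $\langle 2n_j + i_j : j < k \rangle$ such that, for each $j < k$, we have $i_j \in \{0,1\}$ and
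\[
n_j \text{ is the least $n \geq j$ for which $T_n$ contains every initial segment of } \langle i_0, \dots, i_j \rangle.
\]
The bits $i_j$ determine the numbers $n_j$, so each node of $U$ has at most two immediate successors. Every string in $T$ is the reduction modulo $2$ of a string in $U$, so $U$ is infinite. Whether a given string is in $U$ depends only on a fixed finite list of questions of the form ``is $\sigma \in T_n$?'' Using $T_{n,s}$ in place of $T_n$ therefore gives sets $U_s$ converging to $U$.

Let $\langle 2n_j + i_j : j \in \omega \rangle$ be a path through $U$. Each initial segment of $\langle i_j : j \in \omega \rangle$ lies in $T_{n_j}$ for almost all $j$. Since $n_j \geq j$, it lies in infinitely many $T_n$, and hence in $T$. So reduction modulo $2$ takes paths through $U$ to paths through $T$.
\end{proof}

The next lemma is the decoding procedure. It does not consult the tree, which is why the resulting reduction is strong.

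\begin{Lemma}\label{lem-decode}
There is a Turing functional $\Theta$ with the following property. Let $U$ be a finitely branching tree, and let $D \subseteq^* U$ be an infinite set of strings. Suppose that every string with at least two proper extensions in $D$ has infinitely many. Then $\Theta(D)$ is a path through $U$.
\end{Lemma}

\begin{proof}
Call a string \emph{heavy} if it has at least two proper extensions in $D$. This property is r.e.\ in $D$, and the empty string is heavy. A heavy string has infinitely many extensions in $D \cap U$. So it lies in $U$, and one of its finitely many immediate successors in $U$ is heavy. Let $\Theta(D)$ start at the empty string and repeatedly move to the first heavy immediate successor that it finds.
\end{proof}

\begin{Lemma}\label{lem-lower}
$\kl' \leqsW \rsg$, by a reduction that produces graphs with vertex set $\omega$.
\end{Lemma}

\begin{proof}
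Fix a recursive list $\sigma_0 = \sigma_1, \sigma_2 = \sigma_3, \dots$ in which each string of $\omega^{<\omega}$ occurs exactly twice and comes after its proper initial segments. Call $\sigma_u$ the \emph{label} of $u$. Given a $\kl'$-instance $(U_s)$ with limit $U$, compute the graph on $\omega$ in which $u < v$ are adjacent if and only if
\[
\sigma_u \notin U_v \qquad\text{or}\qquad (\text{$u$ is odd and } \sigma_u \prec \sigma_v).
\]
Because $U_v$ converges to $U$, the vertices are of three kinds.
\begin{enumerate}[(a)]
\item If $\sigma_u \notin U$, then $u$ is adjacent to almost every vertex.
\item If $\sigma_u \in U$ and $u$ is even, then $u$ has finite degree.
\item If $\sigma_u \in U$ and $u$ is odd, then $u$ is adjacent to every $v$ with $\sigma_u \prec \sigma_v$ and to only finitely many other vertices.
\end{enumerate}

Let $H$ be an $\rsg$-solution. The set $D = \{\sigma_u : u \in H\}$ is infinite and uniformly recursive in $H$. There are infinitely many vertices of kind~(b), so any two vertices of kind~(a) have a common neighbor of finite degree. Thus $H$ contains at most one vertex of kind~(a), and $|D \setminus U| \leq 1$.

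Suppose that $\sigma$ has two proper extensions in $D$. One of them is in $U$, so $\sigma \in U$. By~(c), the odd vertex labeled $\sigma$ has two neighbors in $H$, and hence infinitely many. By~(c) again, $\sigma$ has infinitely many proper extensions in $D$. So $\Theta(D)$ is a path through $U$ by Lemma~\ref{lem-decode}.
\end{proof}

\begin{Theorem}[Fiori-Carones, Shafer, and Sold\`a~\cite{FSS}]\label{thm-main}
$\wkl'' \equivsW \rsg \equivsW \rsgr$. The same holds when $\rsg$ and $\rsgr$ are restricted to graphs with vertex set $\omega$.
\end{Theorem}

\begin{proof}
Every $\rsgr$-solution is an $\rsg$-solution, so
\begin{align*}
\rsg \leqsW \rsgr &\leqsW \wkl'' && \text{by Lemma~\ref{lem-upper}}\\
&\leqsW \kl' && \text{by Lemma~\ref{lem-KL}}\\
&\leqsW \rsg && \text{by Lemma~\ref{lem-lower}}.
\end{align*}
The last reduction uses only graphs with vertex set $\omega$.
\end{proof}

\section{Related problems in the Weihrauch degrees}

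The statement of~\cite[Theorem~6.10]{FSS} also lists the four problems through which its proof passes. We did not need them above, but the same arguments classify them. For a sequence $(A_i : i \in \omega)$ of subsets of $\omega$, write $M(x) = \{i : x \in A_i\}$.

\begin{Definition}{\ }
\begin{itemize}
\item $\dnr$ is the following problem.
\begin{itemize}
\item Instance: Any $p \in \omega^\omega$.
\item Solution: An $f \in 2^\omega$ with $f(e) \neq \Phi_e(p'')(e)$ whenever the latter converges.
\end{itemize}

\medskip

\item $\ocohd$ is the following problem.
\begin{itemize}
\item Instance: A sequence of sets converging to an infinite set $Z$, and a sequence $(A_i)$.
\item Solution: A set $P$ such that, for each $m$, infinitely many $x \in Z$ have $M(x) \rst m = P \rst m$.
\end{itemize}

\medskip

\item $\infoned$ is the following problem.
\begin{itemize}
\item Instance: As for $\ocohd$, but with $M(x)$ finite for each $x \in Z$.
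\item Solution: An infinite $D \subseteq Z$ such that $D \cap A_i$ is infinite whenever $|D \cap A_i| \geq 2$.
\end{itemize}

\medskip

\item $\infonesd$ is defined like $\infoned$, with $D \subseteq^* Z$ in place of $D \subseteq Z$.
\end{itemize}
\end{Definition}

\begin{Proposition}[\cite{FSS}]\label{prop-others}
Each of these four problems is strongly Weihrauch equivalent to $\wkl''$.
\end{Proposition}

\begin{proof}
The upper bounds come from Lemma~\ref{lem-class}. The $\dnr$-solutions to $p$ form a non-empty class that is uniformly $\Pi^0_1$ in $p''$. So do the solutions to an $\ocohd$-instance $p$: they are the cluster points of $(M(x) : x \in Z)$, and they are defined by
\[
\forall m\, (\exists x \in Z)\bigl(x \geq m \,\wedge\, M(x) \rst m = P \rst m\bigr).
\]
For the other two problems, take such a $P$, and put $x \in Z$ into $D$ exactly when $M(x) \cap M(y) = P \cap M(y)$ for all $y \in D$ with $y < x$. Then $D$ is uniformly recursive in $p'' \oplus P$. It is infinite because any finitely many of the sets $M(y)$ have a common bound. If $A_i$ contains two members $y < x$ of $D$, then $i \in P \cap M(y)$, so $A_i$ contains all of $D$ above $y$.

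For the lower bounds on the last three problems, it suffices by Lemma~\ref{lem-KL} to reduce $\kl'$ to them. Given an instance with limit $U$, identify strings with their codes, and let $Z = U$ and $A_\sigma = \{\tau : \sigma \prec \tau\}$. Each $M(\tau)$ is finite. A solution to $\infoned$ or to $\infonesd$ satisfies the hypotheses of Lemma~\ref{lem-decode}. A solution $P$ to $\ocohd$ contains the empty string. If $\sigma \in P$, then infinitely many $\tau \in U$ properly extend $\sigma$ and have $M(\tau)$ agreeing with $P$ on the immediate successors of $\sigma$ in $U$. Almost all such $\tau$ properly extend one of these successors. Hence $\sigma \in U$, and $\sigma$ has an immediate successor in $P$. So searching through $P$ yields a path through $U$.

Finally, $\wkl'' \leqsW \dnr$ by the classical argument of Jockusch and Soare~\cite{JSo}. Let $p$ be a $\wkl''$-instance, whose tree $T$ is uniformly recursive in $p''$, and let $f$ be a $\dnr$-solution to $p$. For $\sigma \in 2^{<\omega}$, let $e(\sigma)$ be an index of the program that uses oracle $p''$ to search for an $i < 2$ and a level above $|\sigma|$ at which $\sigma^\frown i$ has no extension in $T$, and then outputs $i$. The function $e$ is recursive and independent of $p$. If $\sigma$ has infinitely many extensions in $T$, then so does $\sigma^\frown f(e(\sigma))$, whether or not the search halts. Thus $f$ uniformly computes a path through $T$.
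\end{proof}

\section{The Rival--Sands theorem in reverse mathematics}

We now read $\rsg$ and $\rsgr$ as the statements that every instance has a solution. Recall that, over $\rca$, the system $\aca$ is equivalent to K\"onig's lemma, and also to K\"onig's lemma for trees in which each node has at most two immediate successors~\cite[Theorem~III.7.2]{Simpson}.

\begin{Corollary}[\cite{FSS}]\label{cor-aca}
Over $\rca$, the statements $\rsg$ and $\rsgr$ are each equivalent to $\aca$.
\end{Corollary}

\begin{proof}
Work in $\aca$, and follow the proof of Lemma~\ref{lem-upper}. The binary strings $\rho$ that satisfy~\eqref{eq-C} in place of $P$ for all $m \leq |\rho|$ form an arithmetical tree. This tree has a node of each length $k$: use the first $k$ bits of $N(z)$, where $z \in F$ is either at least $k$ or the maximum of $F$, or use any string if $F$ is empty. K\"onig's lemma gives $P \in \mc{C}$. The set $H$ is arithmetical in $G \oplus P$, and its verification uses only arithmetical induction and bounding. So $\aca$ proves $\rsgr$, which implies $\rsg$.

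Conversely, work in $\rca + \rsg$, and let $U$ be an infinite tree in which each node has at most two immediate successors. Follow the proofs of Lemmas~\ref{lem-decode} and~\ref{lem-lower} with $U_s = U$ for all $s$. The graph and the set $D$ exist by $\Delta^0_1$ comprehension. Showing that a heavy string has a heavy immediate successor needs the pigeonhole principle for only two colors. Heaviness is $\Sigma^0_1$, so $\Sigma^0_1$ induction shows that the search defining $\Theta(D)$ continues forever. Hence $U$ has a path, and $\aca$ follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGP}
V.~Brattka, G.~Gherardi, and A.~Pauly, \emph{Weihrauch complexity in computable analysis}, arXiv:1707.03202.

\bibitem{BR}
V.~Brattka and T.~Rakotoniaina, \emph{On the uniform computational content of Ramsey's theorem}, Journal of Symbolic Logic \textbf{82} (2017), no.~4, 1278--1316.

\bibitem{FSS}
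M.~Fiori-Carones, P.~Shafer, and G.~Sold\`a, \emph{An inside/outside Ramsey theorem and recursion theory}, Transactions of the American Mathematical Society \textbf{375} (2022), no.~3, 1977--2024. Statement numbers refer to arXiv:2006.16969.

\bibitem{Jockusch}
C.~G. Jockusch, Jr., \emph{Ramsey's theorem and recursion theory}, Journal of Symbolic Logic \textbf{37} (1972), 268--280.

\bibitem{JLR}
C.~G. Jockusch, Jr., A.~Lewis, and J.~B. Remmel, \emph{$\Pi^0_1$-classes and Rado's selection principle}, Journal of Symbolic Logic \textbf{56} (1991), no.~2, 684--693.

\bibitem{JSo}
C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Transactions of the American Mathematical Society \textbf{173} (1972), 33--56.

\bibitem{JSt}
C.~G. Jockusch, Jr. and F.~Stephan, \emph{A cohesive set which is not high}, Mathematical Logic Quarterly \textbf{39} (1993), no.~4, 515--530.

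\bibitem{RS}
I.~Rival and B.~Sands, \emph{On the adjacency of vertices to the vertices of an infinite subgraph}, Journal of the London Mathematical Society (2) \textbf{21} (1980), no.~3, 393--400.

\bibitem{Simpson}
S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Perspectives in Logic, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
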